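\documentclass[11pt, a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{quest}[thm]{Question}
\newtheorem{prob}[thm]{Problem}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Tb}{\mathbb{T}}
\newcommand{\defbold}{\textbf}
\newcommand{\inv}{^{-1}}
\newcommand{\triv}{\{1\}}
\newcommand{\Sub}{\mathrm{Sub}}
\newcommand{\RadRE}{\mathrm{Rad}_{\mc{RE}}}
\newcommand{\cgrp}[1]{\overline{\langle #1 \rangle}}
\newcommand{\grp}[1]{\langle #1 \rangle}

\begin{document}

\title{Lattice isomorphisms of locally compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
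An isomorphism between the subgroup lattices of two discrete groups preserves finiteness, local finiteness and, by a theorem of Zacher and Rips, finiteness of index. We determine what becomes of these statements for the lattices of closed subgroups of locally compact groups. The main result is that regional ellipticity (also called inductive compactness) is always preserved, which answers a question of Yu.~N.~Mukhin from the Kourovka Notebook. Finiteness of index is also preserved, but compactness is not. We show that a compact group has the same lattice as some noncompact locally compact group if and only if it is profinite and has a quotient of order $p$ for infinitely many primes $p$.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $G$ be a locally compact group. Its closed subgroups form a complete lattice $\Sub(G)$, with meet $A \cap B$ and join $A \vee B = \cgrp{A,B}$. A \defbold{projectivity} from $G$ to a locally compact group $G^*$ is a lattice isomorphism
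\[
\Sub(G) \rightarrow \Sub(G^*); \quad H \mapsto H^*.
\]
No continuity of any kind is assumed. For discrete groups there is an extensive theory of projectivities, for which we refer to \cite{Schmidt}. One of its first observations is that local finiteness is preserved: a subgroup is finite exactly when it has finitely many subgroups, and it is finitely generated exactly when it is not the join of a directed family of proper subgroups.

The topological counterpart of local finiteness is the following. Call $G$ \defbold{regionally elliptic} if each finite subset of $G$ lies in a compact subgroup. (The terms ``inductively compact'', ``locally elliptic'' and ``topologically locally finite'' are also used.) In 1984, Yu.~N.~Mukhin asked whether this property can be read off from $\Sub(G)$.

\begin{prob}[{\cite[Problem~9.35]{Kourovka}}]\label{prob:mukhin}
Is regional ellipticity preserved by projectivities between locally compact groups?
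\end{prob}

Neither half of the argument for discrete groups carries over. Write $C_p$ for the cyclic group of order $p$, and consider the compact group $\prod_p C_p$ and the discrete group $\bigoplus_p C_p$, with $p$ ranging over all primes. In both cases the lattice of closed subgroups is the lattice of all sets of primes. So a projectivity need not preserve compactness, discreteness, openness, compact generation or topological finite generation. Nevertheless, Problem~\ref{prob:mukhin} has a positive answer.

\begin{thm}[{See Section~\ref{sec:elliptic}}]\label{thm:main}
Let $H \mapsto H^*$ be a projectivity between locally compact groups $G$ and $G^*$. Then $G$ is regionally elliptic if and only if $G^*$ is regionally elliptic.
\end{thm}

By a theorem of Platonov, $G$ has a largest regionally elliptic closed normal subgroup $\RadRE(G)$. Although projectivities do not respect normality, they respect this subgroup.

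\begin{cor}[{See Section~\ref{sec:elliptic}}]\label{cor:radical}
For every projectivity between locally compact groups $G$ and $G^*$, we have $\RadRE(G)^* = \RadRE(G^*)$.
\end{cor}

Our second theorem identifies the compact groups whose compactness is not determined by the lattice.

\begin{thm}[{See Section~\ref{sec:compact}}]\label{thm:compact}
Let $G$ be a compact group.
\begin{enumerate}[(i)]
\item There is a projectivity from $G$ to a noncompact locally compact group if and only if $G$ is profinite and has an open normal subgroup of index $p$ for infinitely many primes $p$.
\item There is a projectivity from $G$ to a discrete group if and only if $G$ is profinite and has only finitely many $p$-elements for each prime $p$.
\end{enumerate}
\end{thm}

For example, compactness is determined by the lattice for pro-$p$ groups, for topologically perfect compact groups and for compact groups that are not totally disconnected, but it is not determined for any nontrivial free profinite group.

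Along the way we extend to locally compact groups the theorem of Zacher \cite{Zacher} and Rips on subgroups of finite index.

\begin{thm}[{See Section~\ref{sec:prime_index}}]\label{thm:index}
Let $H \mapsto H^*$ be a projectivity between locally compact groups $G$ and $G^*$, and let $H \in \Sub(G)$. Then $|G:H|$ is finite if and only if $|G^*:H^*|$ is finite.
\end{thm}

Projectivities between two profinite groups have been studied by de Giovanni, de las Heras and Trombetti \cite{GHT}. The difficulty in Problem~\ref{prob:mukhin} is of a different kind, since $G^*$ is not known in advance to have any finite quotients. One has to exclude, for instance, that a profinite group has the same lattice as a noncompact, compactly generated group in which every element lies in a compact subgroup. We do this by pulling back the compact open subgroups of $G^*$ to $G$. Their preimages need not be open and need not cover $G$, but they do contain all the $p$-elements. The Baire category theorem can then be applied twice, first to the set of $p$-elements and then to individual conjugacy classes; see Proposition~\ref{prop:key}.

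\section{Preliminaries}

\subsection{Locally compact groups}

Topological groups are Hausdorff. We write $G^\circ$ for the identity component of $G$, abbreviate ``totally disconnected locally compact'' to t.d.l.c., and set $[h,g] = hgh\inv g\inv$. Given $H \in \Sub(G)$, we write $\Sub(G/H)$ for the lattice of closed subgroups of $G$ that contain $H$.

We use the following standard facts without further comment. For every element $g$ of a locally compact group, $\cgrp{g}$ is either compact or a discrete copy of $\Zb$ (Weil's lemma). A t.d.l.c.\ group has a base of identity neighbourhoods consisting of compact open subgroups, and each of its compact subgroups is contained in a compact open subgroup. Profinite groups satisfy the Sylow theorems.

Say that $g$ is a \defbold{$p$-element} if $\cgrp{g}$ is a pro-$p$ group, and that $g$ is \defbold{primary} if it is a $p$-element for some prime $p$. Say that $G$ is \defbold{pointwise elliptic} if $\cgrp{g}$ is compact for all $g \in G$. Since a procyclic group is the product of its Sylow subgroups, every pointwise elliptic t.d.l.c.\ group is topologically generated by its primary elements.

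\begin{thm}[{See \cite[\S4.13]{MZ} and \cite[Theorem~9.32]{HM}}]\label{thm:connected}
Every connected locally compact group is generated by a compact connected subgroup together with finitely many closed subgroups isomorphic to $\Rb$. Every compact connected group is the union of its closed connected abelian subgroups.
\end{thm}

In particular, a connected locally compact group is compact if and only if it is pointwise elliptic.

\begin{thm}[Platonov, \cite{Platonov}]\label{thm:platonov}
Let $G$ be a locally compact group. If $N$ is a closed normal subgroup such that $N$ and $G/N$ are regionally elliptic, then $G$ is regionally elliptic. Moreover, $G$ has a largest regionally elliptic closed normal subgroup.
\end{thm}

\begin{lem}[{\cite[Lemma~2.3]{Reid}}]\label{lem:approximation}
Let $O$ be a compactly generated locally compact group, $U$ a compact identity neighbourhood and $D$ a subgroup with $O = UD$. Then $O = U\grp{F}$ for some finite $F \subseteq D$.
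\end{lem}

We will need the following well-known consequence.

\begin{cor}\label{cor:dense}
Let $G$ be a locally compact group with a dense subgroup $D$, such that $\cgrp{F}$ is compact for all finite $F \subseteq D$. Then every compact subset of $G$ lies in a compact open subgroup. In particular, $G$ is regionally elliptic.
\end{cor}

\begin{proof}
Let $U$ be a compact identity neighbourhood containing the given compact set, and let $O = \grp{U}$. Then $O$ is open and $O = U(D \cap O)$. By Lemma~\ref{lem:approximation} we have $O = U\cgrp{F}$ for some finite $F \subseteq D \cap O$, so $O$ is compact.
\end{proof}

\subsection{Abstract groups}

\begin{lem}[{Dietzmann; see \cite[14.5.7]{Robinson}}]\label{lem:dietzmann}
In any group, a finite conjugation-invariant set of elements of finite order generates a finite subgroup.
\end{lem}

\begin{lem}[B. H. Neumann, \cite{Neumann}]\label{lem:neumann}
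If a group is the union of finitely many subgroups, none of which can be omitted from the union, then each of them has finite index.
\end{lem}

\begin{thm}[{Zacher \cite{Zacher}, Rips; see \cite[\S6.1]{Schmidt}}]\label{thm:zacher}
A projectivity between discrete groups sends subgroups of finite index to subgroups of finite index.
\end{thm}

\subsection{First properties of projectivities}

The facts in this subsection are elementary, and we claim no novelty for them. Part (iii) of the next lemma is Ore's argument for discrete groups \cite{Ore}.

\begin{lem}\label{lem:basic}
Let $G$ be a t.d.l.c.\ group.
\begin{enumerate}[(i)]
\item If $G$ is compact and $H \in \Sub(G)$, then $H$ is open if and only if $\Sub(G/H)$ is finite.
\item If $\Sub(G)$ is finite, then $G$ is finite.
\item If $\Sub(G)$ is distributive, then $G$ is abelian; if $G$ is also finite, it is cyclic.
\end{enumerate}
\end{lem}

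\begin{proof}
Part (i) holds because $H$ is the intersection of the open subgroups containing it. In (ii), a compact open subgroup of $G$ is finite by (i), so $G$ is discrete. Then $G$ is a finite union of cyclic subgroups, none of which is infinite.

For (iii), let $a,b \in G$ and set $A = \cgrp{a}$, $B = \cgrp{b}$ and $C = \cgrp{ab}$. Then
\[
A \vee B = (C \vee A) \cap (C \vee B) = C \vee (A \cap B).
\]
Since $A \cap B$ is central in $A \vee B$, it follows that $A \vee B$ is abelian. The last assertion holds because $\Sub(C_p \times C_p)$ is not distributive.
\end{proof}

In the other direction, $\Sub(\cgrp{g})$ is distributive for every element $g$ of a t.d.l.c.\ group.

From now on, $H \mapsto H^*$ always denotes a projectivity between locally compact groups $G$ and $G^*$. It preserves arbitrary meets and joins, its inverse is a projectivity, and it restricts to a projectivity from $H$ to $H^*$ for each $H \in \Sub(G)$. When we introduce a closed subgroup of $G^*$ under a name such as $V^*$, it is understood that $V$ is its preimage.

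\begin{lem}\label{lem:pointwise}
The group $G$ is pointwise elliptic if and only if $G^*$ is.
\end{lem}

\begin{proof}
Suppose that $G^*$ is pointwise elliptic, but $G$ has a discrete infinite cyclic subgroup $Z$. Then $Z^*$ contains a nontrivial compact abelian subgroup $A^*$, and $\Sub(A^*) \cong \Sub(\Zb)$. Thus $A^*$ has infinitely many maximal closed subgroups, while each of its nontrivial closed subgroups has finitely many closed overgroups. The Pontryagin dual of $A^*$ is therefore a discrete abelian group with infinitely many subgroups of prime order, in which every proper subgroup is finite. This is impossible, because the subgroups of prime order generate an infinite direct sum of nontrivial cyclic groups. The converse follows by symmetry.
\end{proof}

\begin{lem}\label{lem:component}
We have $(G^\circ)^* = (G^*)^\circ$. Moreover, $G^\circ$ is compact if and only if $(G^*)^\circ$ is compact.
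\end{lem}

\begin{proof}
Let $A$ be a closed connected abelian subgroup of $G$, and suppose that $A^*$ is not connected. Then $A^*$ has a proper open subgroup $B^*$. A nontrivial character of $A/B$ maps onto the circle group $\Tb$, so after enlarging $B$ we may assume that $A/B \cong \Tb$. Let $B_n/B$ be the subgroup of $A/B$ of order $n$. The join of the chain $(B_{2^k})_{k \ge 0}$ is $A$. The groups $B^*_{2^k}$ are open in $A^*$, so their union is closed and hence is all of $A^*$. But $B_3^* \cap B^*_{2^k} = B^*$ for all $k$, while $B_3^* \neq B^*$, a contradiction.

So $A^*$ is connected. By Theorem~\ref{thm:connected}, $(G^\circ)^*$ is a join of connected groups, and hence $(G^\circ)^* \le (G^*)^\circ$. Equality follows by symmetry. The last assertion follows from Theorem~\ref{thm:connected} and Lemma~\ref{lem:pointwise}.
\end{proof}

In particular, there is an induced projectivity from $G/G^\circ$ to $G^*/(G^*)^\circ$, and if one of $G$ and $G^*$ is totally disconnected then so is the other.

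\begin{lem}\label{lem:primary}
Let $g$ be a primary element of $G$. Then $\cgrp{g}^{\,*}$ is compact and has the form $\cgrp{x}$ for some $x \in G^*$.
\end{lem}

\begin{proof}
We may assume $g \neq 1$. Then $C = \cgrp{g}$ has a proper closed subgroup $M$ containing all the others, so $C^* = \cgrp{x}$ for any $x \in C^* \setminus M^*$. This group is compact by Lemma~\ref{lem:pointwise}.
\end{proof}

\section{Subgroups of finite index}

\subsection{Finite coverings}

\begin{lem}\label{lem:covering}
Let $G$ be a t.d.l.c.\ group and let $N$ be a closed normal subgroup of finite index. Let $Z/N$ be the intersection of the maximal cyclic subgroups of $G/N$. Then $N^*$ is open in $G^*$, and $Z^*$ has finite index in $G^*$.
\end{lem}

\begin{proof}
Let $U^*$ be a compact open subgroup of $G^*$. Then $\Sub(U/(U \cap N))$ is finite, so $U^* \cap N^*$ is open in $U^*$ by Lemma~\ref{lem:basic}(i). Thus $N^*$ is open.

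Let $H_1/N,\dots,H_r/N$ be the maximal cyclic subgroups of $G/N$. Given $x \in G^*$, set $A^* = \cgrp{x}$. Then $\Sub(A)$ is distributive, so the finite group $A/(A \cap N)$ is cyclic. Hence $A \le H_i$ for some $i$, and $x \in H_i^*$. This shows that $G^* = \bigcup_i H^*_i$.

Now fix $i$, choose $g$ generating $H_i$ modulo $N$ and set $B = \cgrp{g}$. By Lemma~\ref{lem:basic}, $B^*$ is abelian and $B^*/(B \cap N)^*$ is finite and cyclic; let $y \in B^*$ map to a generator. If $y \in H_j^*$, then $B^* \le H_j^*$, so $g \in H_j$ and hence $j=i$. Thus no $H^*_i$ can be omitted from the union. By Lemma~\ref{lem:neumann}, the group $Z^* = \bigcap_i H_i^*$ has finite index.
\end{proof}

\subsection{Normal subgroups of prime index}\label{sec:prime_index}

Lemma~\ref{lem:covering} gives no information on the index when $G/N$ is cyclic. As in the discrete theory (compare \cite[\S6.1]{Schmidt}), we handle that case by transporting an inner automorphism of $G^*$ to an automorphism of $\Sub(G)$. The task is to find a discrete quotient of $G$ on whose subgroup lattice this automorphism acts, so that Theorem~\ref{thm:zacher} becomes available.

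\begin{prop}\label{prop:prime_index}
Let $G$ be a t.d.l.c.\ group and let $N$ be a closed normal subgroup of prime index $p$. Then $N^*$ has finite index in $G^*$.
\end{prop}

\begin{proof}
If $N^*$ is normal in $G^*$, then $G^*/N^*$ is finite by Lemma~\ref{lem:basic}(ii). So suppose that $x \in G^*$ does not normalize $N^*$. Define an automorphism $\sigma$ of $\Sub(G)$ by $\sigma(A)^* = xA^*x\inv$, and set $N_i = \sigma^i(N)$ for $i \in \Zb$. The following property of the lattice holds for $i=0$, and hence for all $i$:
\begin{equation}\label{eq:cover}
\text{if $A \in \Sub(G)$ and $A \nleq N_i$, then $A \cap N_i$ is a maximal proper closed subgroup of $A$.}
\end{equation}
Taking $A$ compact and open, we see from Lemma~\ref{lem:basic}(i) that each $N_i$ is open.

Let $C^* = \cgrp{x}$. Then $C \nleq N$, and $C^*/(C \cap N)^*$ is finite by Lemma~\ref{lem:basic}(ii). So some positive power of $x$ lies in $N^*$, and there are only finitely many groups $N_i$. Their intersection $D$ is open and fixed by $\sigma$. We will show that $D$ is normal in $G$.

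Let $\mc{E}$ be the set of $E \in \Sub(G)$ with $E \nleq N$ and $E \cap N = D$, and let $J$ be the join of $\mc{E}$. Each $E \in \mc{E}$ contains $D$ as a normal subgroup of index $p$, so $J$ normalizes $D$.

We first check that $C \vee D \in \mc{E}$. Since $\sigma$ fixes every closed subgroup of $C$, we have $C \cap N_i = C \cap N$ for all $i$, so $C \cap N \le D$. The group $D^*$ is open by Lemma~\ref{lem:covering} and is normalized by $C^*$, so $(C \vee D)^* = C^*D^*$. Therefore
\[
(C \vee D)^* \cap N^* = (C^* \cap N^*)D^* = D^*,
\]
as required. In particular $x \in J^*$, and so $\sigma(J) = J$.

Next we claim that $J=G$. Let $\mc{D}$ be the finite set of all intersections of groups $N_i$, including the empty intersection $G$. If $J \neq G$, choose $F \in \mc{D}$ minimal subject to $F \nleq J$. Then $F \neq D$, so $F \nleq N_i$ for some $i$; after applying $\sigma^{-i}$, we may assume that $F \nleq N$. By minimality, $F \cap N \le J$. Now choose $E \in \mc{D}$ minimal subject to $E \le F$ and $E \nleq N$. If $E \nleq N_j$ for some $j$, then $E \cap N_j \le N$ by minimality, and so $E \cap N_j = E \cap N$ by \eqref{eq:cover}. It follows that $E \cap N \le N_j$ for every $j$, that is, $E \in \mc{E}$. But then $F = E(F \cap N) \le J$, a contradiction.

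Thus $D$ is normal in $G$, and $\sigma$ induces a projectivity from the discrete group $G/D$ to itself. By Theorem~\ref{thm:zacher}, each $N_i$ has finite index in $G$, so $G/D$ is finite.

Since $N_1 \neq N$, we have $|G:D| > p$. As $J = G$, the set $\mc{E}$ must have more than one element, so $G/D$ has more than one subgroup of order $p$. Let $Z/D$ be the intersection of the maximal cyclic subgroups of $G/D$. A subgroup of $Z/D$ of order $p$ would lie in a common cyclic group with each subgroup of $G/D$ of order $p$, and so would be equal to all of them. Hence $p$ does not divide $|Z:D|$, and $Z \le N$. By Lemma~\ref{lem:covering}, $Z^*$ has finite index in $G^*$, and so $N^*$ does too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:index}]
By symmetry it is enough to suppose that $|G:H|$ is finite and show that $|G^*:H^*|$ is finite. Since $G^\circ \le H$, Lemma~\ref{lem:component} allows us to assume that $G$ is totally disconnected. We may also replace $H$ by its normal core. Working along a composition series of $G/H$, we reduce to the case that $G/H$ is a finite simple group. If $G/H$ is abelian, we apply Proposition~\ref{prop:prime_index}. Otherwise, the intersection of the maximal cyclic subgroups of $G/H$ is central and hence trivial, and we apply Lemma~\ref{lem:covering}.
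\end{proof}

\section{Images of compact groups}

\subsection{Generation by $p$-elements}

The next proposition is the main step towards both Theorem~\ref{thm:main} and Theorem~\ref{thm:compact}. Note that the order of $G$ may involve infinitely many primes, and that $G$ need not be second-countable.

\begin{prop}\label{prop:key}
Let $G$ be a profinite group, let $\pi$ be a finite set of primes and let $S$ be the set of all $p$-elements of $G$ with $p \in \pi$. If $G = \cgrp{S}$, then $G^*$ is compact.
\end{prop}

\begin{proof}
By Lemmas~\ref{lem:pointwise} and~\ref{lem:component}, $G^*$ is a pointwise elliptic t.d.l.c.\ group. For each primary $g \in G$, use Lemma~\ref{lem:primary} to choose $x_g \in G^*$ with $\cgrp{g}^{\,*} = \cgrp{x_g}$.

\medskip

\emph{Step 1: We may assume that $G^*$ is $\sigma$-compact.}
The elements $x_g$ with $g \in S$ generate a dense subgroup of $G^*$. If $G^*$ is not compact, this subgroup meets infinitely many cosets of a compact open subgroup. The same is then true of $\grp{x_g \mid g \in S_0}$ for some countable $S_0 \subseteq S$. Thus $\cgrp{S_0}$ is also a counterexample to the proposition, and its image is separable, hence $\sigma$-compact.

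\medskip

Each element of $G^*$ lies in a compact open subgroup, so we can now write $G^* = \bigcup_{n \ge 1} K_n^*$, where the $K^*_n$ are compact open subgroups. If $x_g \in K_n^*$ then $g \in K_n$. Hence
\begin{equation}\label{eq:primary_cover}
\text{every primary element of $G$ belongs to some $K_n$.}
\end{equation}
Set $V = K_1$. Applying Lemma~\ref{lem:basic}(i) first in $G^*$ and then in $G$, we see that $K_n \cap V$ has finite index in both $K_n$ and $V$. Consequently, if $G_0$ is the abstract subgroup generated by all the groups $K_n$, then $tVt\inv$ is commensurate with $V$ for all $t \in G_0$. By \eqref{eq:primary_cover}, $G_0$ is dense in $G$.

Our aim is to show that $V$ has finite index in $G$. We will repeatedly use the fact that if $A \in \Sub(G)$ and $|A:A \cap V|$ is finite, then $A \cap N \le V$ for all sufficiently small open normal subgroups $N$ of $G$.

\medskip

\emph{Step 2: There is an open normal subgroup $N$ of $G$ such that $S \cap N \subseteq V$.}
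Since $\pi$ is finite, we can deal with one prime $p \in \pi$ at a time. The set $S_p$ of $p$-elements of $G$ is closed, and by \eqref{eq:primary_cover} it is covered by the closed sets $K_n$. By the Baire category theorem, there are $g \in S_p$, an open normal subgroup $N$ of $G$ and an index $n$ such that
\[
gN \cap S_p \subseteq K_n.
\]
Let $P$ be a Sylow $p$-subgroup of $G$ containing $g$. Given $h \in N$ and $y \in P \cap N$, both $hgh\inv$ and $hgyh\inv$ lie in $gN \cap S_p$, so $hyh\inv \in K_n$. Since $P \cap N$ is a Sylow $p$-subgroup of $N$, this shows that $S_p \cap N \subseteq K_n$. It remains to shrink $N$ so that $K_n \cap N \le V$.

\medskip

Let $L = \cgrp{S \cap N}$. This is a normal subgroup of $G$ contained in $V$, and for $p \in \pi$, each Sylow $p$-subgroup of $G$ has finite image in $G/L$. So the image of $S$ in $G/L$ is a union of finitely many conjugacy classes of elements of finite order. Choose a finite set $F \subseteq S$ representing these classes.

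\medskip

\emph{Step 3: There is an open normal subgroup $M$ of $G$ such that $[h,tgt\inv] \in V$ for all $h \in M$, $g \in F$ and $t \in G$.}
We can deal with one $g \in F$ at a time, and we are free to replace $g$ by a conjugate. By \eqref{eq:primary_cover}, the closed sets $\{h \in G \mid hgh\inv \in K_n\}$ cover $G$, so one of them contains a coset $M_1h_0$ of an open normal subgroup $M_1$. After replacing $g$ with $h_0gh_0\inv$, we have $hgh\inv \in K_n$ for all $h \in M_1$. Hence
\[
W := \cgrp{[h,g] \mid h \in M_1} \le K_n.
\]
The identity $[kh,g] = k[h,g]k\inv[k,g]$ shows that $M_1$ normalizes $W$. Therefore $W$ has finitely many conjugates in $G$. Since $G = G_0M_1$, each of them has the form $tWt\inv$ with $t \in G_0$, and so meets $V$ in a subgroup of finite index. We can thus choose an open normal subgroup $M \le M_1$ of $G$ such that $tWt\inv \cap M \le V$ for all $t \in G$. For $h \in M$ and $t \in G$, we now have
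\[
[h,tgt\inv] = t[t\inv ht,g]t\inv \in tWt\inv \cap M \le V.
\]

\medskip

\emph{Step 4: Conclusion.}
Let $R$ be the closed subgroup generated by $L$ and all the commutators in Step 3. Then $R$ is normal in $G$ and contained in $V$. In $G/R$, the image of each $g \in F$ is centralized by the image of $M$, so it has finitely many conjugates. The image of $S$ is therefore a finite conjugation-invariant set of elements of finite order. By Lemma~\ref{lem:dietzmann} it generates a finite subgroup, which is dense by hypothesis. Thus $G/R$ is finite, and $V$ has finite index in $G$. By Theorem~\ref{thm:index}, the compact group $V^*$ has finite index in $G^*$, so $G^*$ is compact.
\end{proof}

\begin{cor}\label{cor:finite_primes}
Suppose that each of $G$ and $G^*$ has an open pro-$\pi$ subgroup, for some finite set of primes $\pi$. Then $H \in \Sub(G)$ is compact if and only if $H^*$ is compact, and $H$ is open if and only if $H^*$ is open.
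\end{cor}

\begin{proof}
Every compact subgroup of $G$ or $G^*$ is a profinite group whose order involves finitely many primes, so the first assertion follows from Proposition~\ref{prop:key}. Suppose that $H$ is open, and let $U^*$ be a compact open subgroup of $G^*$. Then $U$ is compact and $H \cap U$ is open in $U$. By Lemma~\ref{lem:basic}(i), $H^* \cap U^*$ is open in $U^*$. The converse follows by symmetry.
\end{proof}

\subsection{Regional ellipticity}\label{sec:elliptic}

We can now solve Problem~\ref{prob:mukhin}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $G$ is regionally elliptic. Then $G^\circ$ is pointwise elliptic and hence compact. By Lemma~\ref{lem:component}, $(G^*)^\circ$ is compact, so it is enough to show that $G^*/(G^*)^\circ$ is regionally elliptic. As $G/G^\circ$ is regionally elliptic, we may assume that $G$ is totally disconnected.

Let $\mc{K}$ be the set of subgroups $\cgrp{F}$, where $F$ is a finite set of primary elements of $G$. Then $\mc{K}$ is directed under inclusion, its members are profinite, and its join is $G$. By Proposition~\ref{prop:key}, $K^*$ is compact for every $K \in \mc{K}$. The groups $K^*$ thus form a directed family of compact subgroups whose union is dense in $G^*$. By Corollary~\ref{cor:dense}, $G^*$ is regionally elliptic. The converse follows by symmetry.
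\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:radical}]
Let $\mc{R}(G)$ be the set of $N \in \Sub(G)$ such that $N \vee A$ is regionally elliptic for every regionally elliptic $A \in \Sub(G)$. By Theorem~\ref{thm:main}, the projectivity maps $\mc{R}(G)$ onto $\mc{R}(G^*)$. It therefore suffices to show that $R := \RadRE(G)$ is the join of $\mc{R}(G)$.

The set $\mc{R}(G)$ consists of regionally elliptic groups and is closed under conjugation and finite joins. Its join is therefore normal, and is regionally elliptic by Corollary~\ref{cor:dense}, so it lies in $R$. Conversely, let $A$ be regionally elliptic. The image of $A$ is dense in $(R \vee A)/R$, so this quotient is regionally elliptic by Corollary~\ref{cor:dense}. By Theorem~\ref{thm:platonov}, so is $R \vee A$. Thus $R \in \mc{R}(G)$.
\end{proof}

\subsection{Example: Noncompact groups with the lattice of a profinite group}

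The passage from $\prod_p C_p$ to $\bigoplus_p C_p$ is a special case of the following construction.

\begin{prop}\label{prop:example}
Let $G$ be a profinite group and let $K$ be a closed normal subgroup, such that $G/K$ has finitely many $p$-elements for each prime $p$. Let $X$ be the abstract subgroup of $G$ generated by $K$ and the primary elements of $G$, with the group topology in which $K$ is open and has its original topology. Then $X$ is locally compact, and $H \mapsto H \cap X$ is a projectivity from $G$ to $X$. Moreover, $X$ is compact if and only if $G/K$ is finite.
\end{prop}

\begin{proof}
For a finite set of primes $\pi$, let $X_\pi$ be the subgroup generated by $K$ and all $p$-elements of $G$ with $p \in \pi$. By Lemma~\ref{lem:dietzmann}, $X_\pi/K$ is finite. So $X$ is the directed union of the compact open subgroups $X_\pi$, and the topologies of $G$ and $X$ agree on each of them. In particular, $X$ is a pointwise elliptic t.d.l.c.\ group with the same primary elements as $G$. Since $X$ is dense in $G$, it is compact exactly when $G/K$ is finite.

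Every closed subgroup of $G$ or of $X$ is topologically generated by its primary elements. Hence for $H_1,H_2 \in \Sub(G)$, we have $H_1 \le H_2$ if and only if $H_1 \cap X \le H_2 \cap X$.

For surjectivity, let $B \in \Sub(X)$ and let $H$ be the closure of $B$ in $G$. To prove that $H \cap X = B$, it suffices to show that each $p$-element $g$ of $H$ lies in $B$. Given an open normal subgroup $N$ of $G$, choose $b \in B \cap gN$, and let $b_p$ be the component of $b$ in the Sylow $p$-subgroup of the procyclic group $\cgrp{b} \le B$. Since $gN$ has $p$-power order, we have $b_p \in gN$. Thus $g$ is in the closure in $G$ of $B \cap X_{\{p\}}$. The latter group is compact, so $g \in B$.
\end{proof}

\subsection{When compactness is preserved}\label{sec:compact}

\begin{lem}\label{lem:witness}
Suppose that $G$ is profinite and $G^*$ is not compact, and let $V^*$ be a compact open subgroup of $G^*$.
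\begin{enumerate}[(i)]
\item $G$ has an open normal subgroup of index $p$ for infinitely many primes $p$.
\item Every open subgroup of $G$ contains a procyclic subgroup $C$ such that $C/(C \cap V)$ is infinite and has finite Sylow subgroups.
\end{enumerate}
\end{lem}

\begin{proof}
For a finite set of primes $\pi$, let $G_\pi$ be the closed normal subgroup generated by all $p$-elements with $p \in \pi$. By Proposition~\ref{prop:key}, $G_\pi^*$ is compact.

(i)
Suppose $2 \in \pi$. We have $G_\pi \neq G$, so $G/G_\pi$ has a finite simple quotient, whose order is not divisible by any prime in $\pi$. Groups of odd order are soluble \cite{FT}, so this quotient has prime order $p \notin \pi$. As $\pi$ can be taken arbitrarily large, (i) follows.

(ii)
The groups $G_\pi^*$ form a countable directed family with dense union, so $G^*$ is $\sigma$-compact. By Corollary~\ref{cor:dense}, $G^*$ is the union of an ascending sequence of compact open subgroups $K_n^*$. By Theorem~\ref{thm:index}, none of the groups $K_n$ is open in $G$. So by the Baire category theorem there is $g \in G \setminus \bigcup_n K_n$.

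Set $C = \cgrp{g}$. Then $C^*$ is not contained in any $K_n^*$, so it is not compact. By Theorem~\ref{thm:index}, $C \cap V$ has infinite index in $C$. On the other hand, if $P$ is a Sylow subgroup of $C$, then $P^*$ is compact by Lemma~\ref{lem:primary}, so $P \cap V$ is open in $P$ by Lemma~\ref{lem:basic}(i). Thus $C/(C \cap V)$ is infinite with finite Sylow subgroups. Both properties persist when $C$ is replaced by an open subgroup.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compact}]
(i)
Suppose that $G$ is profinite and has an open normal subgroup of index $p$ for each $p$ in an infinite set of primes $\varpi$. Then $G$ has a quotient $G/K \cong \prod_{p \in \varpi}C_p$, and Proposition~\ref{prop:example} gives a projectivity to a noncompact group.

Conversely, suppose that $G^*$ is not compact. Let $Q = G/G^\circ$. By Lemma~\ref{lem:component}, there is an induced projectivity from $Q$ to the noncompact group $Q^* = G^*/(G^*)^\circ$. In view of Lemma~\ref{lem:witness}(i), we only need to show that $G^\circ$ is trivial.

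Suppose it is not. By the Peter--Weyl theorem, there is a closed normal subgroup $J$ of $G$ such that $G/J$ is a Lie group and $G^\circ \nleq J$. The identity component of $G/J$ is $L = JG^\circ/J$, so $JG^\circ$ is open in $G$, and $L$ contains a subgroup $T \cong \Tb$. Writing $Q_1 = JG^\circ/G^\circ$, we have a continuous surjective homomorphism
\[
\theta: JG^\circ \rightarrow Q_1 \times L; \quad g \mapsto (gG^\circ,gJ).
\]
Let $V^*$ be a compact open subgroup of $Q^*$ and let $O$ be the preimage of $V$ in $G$. Then $G^\circ \le O$, and $O^*$ is open in $G^*$.

Choose $C \le Q_1$ as in Lemma~\ref{lem:witness}(ii) and set $A_0 = C \cap V$. The group $C/A_0$ is a product of infinitely many nontrivial finite cyclic groups of pairwise coprime orders. So there is a chain $A_0 < A_1 < A_2 < \dots$ of closed subgroups of $C$ with each $A_n/A_0$ finite, and there is a homomorphism $\psi: \bigcup_n A_n \rightarrow T$ with kernel $A_0$. Define
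\[
B_n = \theta\inv\big(\{(a,\psi(a)) \mid a \in A_n\}\big) \quad \text{and} \quad B = \bigvee_n B_n.
\]
The groups $B_n$ form an ascending chain of closed subgroups, and $B_n \cap O = B_0 \le J$ for all $n$. Since $O^*$ is open and $B^*$ is the closure of $\bigcup_n B^*_n$, it follows that $B^* \cap O^* = B_0^*$. Hence
\[
B^\circ \le B \cap O = B_0 \le J.
\]
Thus $BJ/J$ is a quotient of the profinite group $B/B^\circ$. However, $BJ/J$ is the closure of the infinite image of $\psi$, which is all of $T$. This contradiction proves (i).

(ii)
If $G$ is profinite with finitely many $p$-elements for each $p$, apply Proposition~\ref{prop:example} with $K = \triv$. Conversely, suppose that $G^*$ is discrete. Then $G$ is profinite by Lemma~\ref{lem:component}. Let $H$ be the closed subgroup generated by the $p$-elements of $G$. By Proposition~\ref{prop:key}, $H^*$ is compact and hence finite, so $H$ is finite by Lemma~\ref{lem:basic}(ii).
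\end{proof}

\subsection{Open questions}

Theorem~\ref{thm:compact} shows that for compact groups, a nontrivial identity component rules out the change of topology seen in Proposition~\ref{prop:example}. We do not know how far this extends.

\begin{quest}
Suppose that $G$ is not totally disconnected. Does every projectivity from $G$ to a locally compact group send compact subgroups to compact subgroups?
\end{quest}

Cocompactness of a closed subgroup is not preserved in general, as the trivial subgroup of $\prod_p C_p$ shows. However, by Theorem~\ref{thm:main} and Corollary~\ref{cor:dense}, the image of a compact group is compact whenever it is compactly generated. This suggests the following.

\begin{quest}
Suppose that $G$ and $G^*$ are both compactly generated, and that $H$ is a closed cocompact subgroup of $G$. Is $H^*$ cocompact in $G^*$?
\end{quest}

\end{document}
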